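\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{hyp}[definition]{Hypothesis}
\newtheorem{remark}{Remark}[section]
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\overline{\Upsilon}}

\title{A Short Proof of Uniqueness for First Order Path-Dependent Hamilton-Jacobi-Bellman Equations in Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Zhou characterized the value functional of a controlled path-dependent evolution equation in Hilbert space as the only viscosity solution of a path-dependent Hamilton-Jacobi-Bellman (PHJB) equation. We give a short, self-contained proof of this theorem and of the comparison principle behind it. Each subsolution or supersolution is compared directly with the value functional, using one time variable and one maximization. The Lipschitz condition originally imposed on the solutions is not needed.
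\end{abstract}

\section{Introduction}

For first order Hamilton-Jacobi-Bellman equations with an unbounded linear term, the viscosity theory of Crandall and Lions \cite{CL} and of Li and Yong \cite{LY} rests on $B$-continuity. Zhou \cite{Z} dispensed with that requirement and allowed path-dependent coefficients. His tool is a smooth substitute $\Upsilon$ for the squared maximum norm, which goes back to \cite{Z1}. Second order versions of this theory are developed in \cite{Z2,Z3,TZ}.

Other first order results concern different settings. In finite dimensions, Gomoyunov, Lukoyanov and Plaksin \cite{GLP} proved comparison for minimax solutions. Gomoyunov and Plaksin \cite{GP} transferred it to viscosity solutions with an additional semicontinuity property, by the technique of multidirectional mean value inequalities. Recently Gomoyunov \cite{G} found a penalty that permits the usual doubling of variables on compact sets of Lipschitz paths in $\mathbb R^n$. Equations with monotone coercive operators on Hilbert space are treated in \cite{BK,BGK}.

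We work in the setting of \cite{Z}. The state takes values in a Hilbert space $H$ and obeys
\begin{equation}\label{state}
\dot X^{\gamma_t,u}(s)=AX^{\gamma_t,u}(s)+F(X^{\gamma_t,u}_s,u(s)),\quad s\in[t,T],\qquad X_t^{\gamma_t,u}=\gamma_t .
\end{equation}
Here $\gamma_t$ is a continuous path on $[0,t]$, and $X_s$ is the restriction of $X$ to $[0,s]$. The control $u$ belongs to the set $\mathcal U[t,T]$ of measurable maps from $[t,T]$ to a metric space $U$. The cost and the value functional are
\begin{equation}\label{value}
J(\gamma_t,u)=\int_t^Tq(X^{\gamma_t,u}_r,u(r))\,dr+\phi(X_T^{\gamma_t,u}),\qquad
V(\gamma_t)=\inf_{u\in\mathcal U[t,T]}J(\gamma_t,u),
\end{equation}
and the PHJB equation is
\begin{equation}\label{hjb}
\begin{cases}
\partial_tV(\gamma_t)+(A^*\partial_xV(\gamma_t),\gamma_t(t))+\bH(\gamma_t,\partial_xV(\gamma_t))=0,& t<T,\\
V(\gamma_T)=\phi(\gamma_T),
\end{cases}
\end{equation}
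where
\[
\bH(\gamma_t,p)=\inf_{u\in U}\big[(p,F(\gamma_t,u))+q(\gamma_t,u)\big].
\]
(The Hamiltonian with a supremum is covered too; see Remark \ref{sup}.) The main results of \cite{Z}, Theorems 4.1 and 4.2 there, are the comparison principle for \eqref{hjb} and the identification of $V$ as its unique viscosity solution. Both are stated for functionals satisfying a linear growth bound and a Lipschitz condition. We prove both under the growth bound alone.

The difficulty lies in the time variable. To test a subsolution and a supersolution separately, one normally lets the two paths end at different times, and the obvious two-time version of $\Upsilon$ is not smooth (see \cite[Example 4.1]{GP}). The proof in \cite{Z} therefore maximizes first over paths ending at the same time. It then doubles the time, maximizes again, and shows that the second maximizers converge to the first.

Our observation is that the second stage is unnecessary when one of the two functionals is $V$. At a maximum point we move the argument of $V$ along controlled trajectories, where dynamic programming gives the required inequality. To first order, the resulting change in the penalty cancels the gradient term in that inequality, and what remains is an admissible test functional (Step 2 in Section 4). Since trajectories stay bounded, no penalty at infinity is needed. We also avoid subdividing $[0,T]$, proving a quasi-triangle inequality for $\Upsilon$, and showing that the penalty term tends to zero. The argument does rely on the Bellman form of $\bH$.

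Several ingredients are borrowed. The functional $\Upsilon$ and the notion of solution are Zhou's. Comparing with the value function is a classical strategy, related to the optimality principles of Lions and Souganidis \cite{LS}; for second order path-dependent equations see \cite{CGRR}. Lemma \ref{dpp} is an infinitesimal form of the inequalities defining Subbotin's minimax solutions \cite{S}. A penalty with a single time variable and an exponential weight is used for such solutions in \cite{GLP}, and minimax and viscosity arguments are combined in \cite{BK}. What we add is the direct passage, through Lemma \ref{expand}, from dynamic programming for $V$ to a test functional for the other solution.

Section 2 contains the notation and four lemmas. Section 3 recalls the definition of viscosity solutions and verifies it for $V$. Section 4 proves comparison and uniqueness. Elementary facts about the path space are checked in Section 5.

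\section{Preliminary work}

Let $H$ be a real separable Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$, and fix $T>0$. Throughout, $A$ generates a $C_0$ contraction semigroup $e^{tA}$ on $H$. We write $\Lambda_t$ and $\hat\Lambda_t$ for the continuous and the c\`adl\`ag paths $[0,t]\to H$, with the supremum norm $\|\cdot\|_0$. Put $\Lambda^t=\bigcup_{s\in[t,T]}\Lambda_s$, $\Lambda=\Lambda^0$ and $\hat\Lambda=\bigcup_{s\in[0,T]}\hat\Lambda_s$.

The path $\gamma_t^x$ is obtained from $\gamma_t$ by adding $x\in H$ to its final value. For $s\ge t$, the paths $\gamma_{t,s}$ and $\gamma_{t,s,A}$ extend $\gamma_t$ to $[0,s]$ by the values $\gamma_t(t)$ and $e^{(r-t)A}\gamma_t(t)$, $r\in[t,s]$, respectively. The metric on $\hat\Lambda$ is
\[
d_\infty(\gamma_t,\eta_s)=|s-t|+\|\gamma_{t,T,A}-\eta_{s,T,A}\|_0 .
\]
Contractivity gives, for $t\le s$,
\begin{equation}\label{metric}
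\|\gamma_{t,s,A}\|_0=\|\gamma_t\|_0,\qquad d_\infty(\gamma_t,\eta_s)=s-t+\|\eta_s-\gamma_{t,s,A}\|_0 .
\end{equation}
The space $\Lambda$ is complete and the basic operations on paths are continuous; see Lemma \ref{complete}.

For $\varphi:\hat\Lambda\to\mathbb R$, Dupire's derivative $\partial_x\varphi(\gamma_t)$ is the Fr\'echet gradient of $x\mapsto\varphi(\gamma_t^x)$ at $0$. For $t<T$, $\partial_t\varphi(\gamma_t)$ is the right derivative of $s\mapsto\varphi(\gamma_{t,s})$ at $t$. Let $\Phi$ be the set of all $\varphi$ such that $\varphi$, $\partial_t\varphi$ and $\partial_x\varphi$ exist and are continuous on c\`adl\`ag paths, and $A^*\partial_x\varphi$ is defined and continuous on $\Lambda$.

\begin{hyp}\label{hyp}
The maps $F:\Lambda\times U\to H$ and $q:\Lambda\times U\to\mathbb R$ are continuous in $u$. There is $L>0$ such that these maps and $\phi:\Lambda_T\to\mathbb R$ satisfy, for all values of the arguments,
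\begin{gather*}
|F(\gamma_t,u)|\vee|q(\gamma_t,u)|\le L(1+\|\gamma_t\|_0),\\
|F(\gamma_t,u)-F(\eta_s,u)|\vee|q(\gamma_t,u)-q(\eta_s,u)|\le Ld_\infty(\gamma_t,\eta_s),\\
|\phi(\gamma_T)|\le L(1+\|\gamma_T\|_0),\qquad |\phi(\gamma_T)-\phi(\eta_T)|\le L\|\gamma_T-\eta_T\|_0 .
\end{gather*}
\end{hyp}

This hypothesis is in force from now on, and $C$ denotes constants depending only on $L$ and $T$. By Picard iteration, \eqref{state} has a unique mild solution $X=X^{\gamma_t,u}\in\Lambda_T$:
\[
X_t=\gamma_t,\qquad X(s)=e^{(s-t)A}\gamma_t(t)+\int_t^se^{(s-r)A}F(X_r,u(r))\,dr,\quad s\in[t,T].
\]
Gronwall's inequality yields $\|X_T^{\gamma_t,u}-X_T^{\eta_t,u}\|_0\le C\|\gamma_t-\eta_t\|_0$, as well as
\begin{equation}\label{traj}
1+\|X_s\|_0\le e^{L(s-t)}(1+\|\gamma_t\|_0),\qquad d_\infty(\gamma_t,X_s)\le C(1+\|\gamma_t\|_0)(s-t).
\end{equation}
Hence $|V(\gamma_t)|\le C(1+\|\gamma_t\|_0)$, and $V$ is $C$-Lipschitz on each $\Lambda_t$. The parts of a control before and after time $s$ can be chosen independently. Minimizing first over the later part gives the dynamic programming principle
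\begin{equation}\label{DPP}
V(\gamma_t)=\inf_{u\in\mathcal U[t,T]}\Big[\int_t^sq(X_r^{\gamma_t,u},u(r))\,dr+V(X_s^{\gamma_t,u})\Big],\qquad s\in[t,T].
\end{equation}
Combining \eqref{metric}--\eqref{DPP} with the Lipschitz bound on $\Lambda_s$, we get
\begin{equation}\label{Vlip}
|V(\gamma_t)-V(\eta_s)|\le C(1+\|\gamma_t\|_0)(s-t)+C\|\eta_s-\gamma_{t,s,A}\|_0,\qquad t\le s .
\end{equation}
In particular, $V$ is continuous.

To handle subsolutions and supersolutions together, set $\bH^\sigma(\gamma_t,p)=\sigma\bH(\gamma_t,\sigma p)$ for $\sigma=\pm1$. Then
\begin{equation}\label{Hlip}
|\bH^\sigma(\gamma_t,p)-\bH^\sigma(\eta_t,p)|\le L(1+|p|)\|\gamma_t-\eta_t\|_0 .
\end{equation}

\begin{lemma}\label{dpp}
Let $t<T$, $\gamma_t\in\Lambda_t$, $p\in H$ and $\sigma=\pm1$. There are controls $u^s\in\mathcal U[t,T]$, $s\in[t,T]$, such that the paths $Y^s=X_s^{\gamma_t,u^s}$ and $k^s=Y^s-\gamma_{t,s,A}$ in $\Lambda_s$ satisfy, as $s\downarrow t$,
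\[
\sigma V(Y^s)-\sigma V(\gamma_t)\le(p,k^s(s))-(s-t)\bH^\sigma(\gamma_t,p)+o(s-t).
\]
\end{lemma}

\begin{proof}
The adjoint semigroup is strongly continuous because $H$ is a Hilbert space. By \eqref{traj}, whatever the controls $u^s$ are,
\begin{equation}\label{freeze}
(p,k^s(s))=\int_t^s\big(e^{(s-r)A^*}p,F(X_r^{\gamma_t,u^s},u^s(r))\big)dr=\int_t^s\big(p,F(\gamma_t,u^s(r))\big)dr+o(s-t).
\end{equation}
Let $Q^s$ be the running cost of $u^s$ on $[t,s]$. Freezing the path in $q$ in the same way, we obtain
\[
Q^s+(\sigma p,k^s(s))=I^s+o(s-t),\qquad I^s:=\int_t^s\big[(\sigma p,F(\gamma_t,u^s(r)))+q(\gamma_t,u^s(r))\big]dr .
\]
If $\sigma=1$, take $u^s$ optimal in \eqref{DPP} up to $(s-t)^2$. Then $V(Y^s)-V(\gamma_t)\le-Q^s+(s-t)^2$, while $I^s\ge(s-t)\bH(\gamma_t,p)$. If $\sigma=-1$, take a constant $u^s$ attaining $\bH(\gamma_t,-p)$ up to $s-t$. Then $V(\gamma_t)-V(Y^s)\le Q^s$ by \eqref{DPP}, while $I^s\le(s-t)\bH(\gamma_t,-p)+(s-t)^2$. In both cases the claim follows; for $s=t$ any control will do.
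\end{proof}

Next comes Dupire's chain rule \cite{D} in the form given in \cite{Z}. It is used only for existence.

\begin{lemma}\label{chain}
Let $\varphi\in\Phi$, $X=X^{\gamma_t,u}$ and $t\le s<T$. Then
\[
\varphi(X_s)-\varphi(\gamma_t)=\int_t^s\big[\partial_t\varphi(X_r)+(A^*\partial_x\varphi(X_r),X(r))+(\partial_x\varphi(X_r),F(X_r,u(r)))\big]dr .
\]
\end{lemma}

\begin{proof}
First let $Z\in\Lambda_s$ extend $\gamma_t$ and be Lipschitz on $[t,s]$. Given a partition $t=r_0<\dots<r_m=s$, obtain $\zeta$ from $Z$ by replacing its values on each $[r_j,r_{j+1})$ with $Z(r_j)$. One passes from $\zeta_{r_j}$ to $\zeta_{r_{j+1}}$ by a constant extension followed by a shift of the final value by $Z(r_{j+1})-Z(r_j)$. Along each move $\varphi$ is $C^1$; for the first move, recall that a continuous function with a continuous right derivative is $C^1$. As the mesh tends to $0$, all intermediate paths become uniformly close to $Z_r$, $r\in[r_j,r_{j+1}]$. Since $\{Z_r:t\le r\le s\}$ is compact, the derivatives of $\varphi$ become uniformly close as well. Summing over $j$ and passing to the limit gives
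\[
\varphi(Z_s)-\varphi(\gamma_t)=\int_t^s\big[\partial_t\varphi(Z_r)+(\partial_x\varphi(Z_r),\dot Z(r))\big]dr .
\]
Now apply this to $Z(r)=X(t)+J_n(X(r)-X(t))$, $r\in[t,s]$, where $J_n=n(n-A)^{-1}$. Since $AJ_n$ is bounded, the mild formula gives $\dot Z(r)=AJ_nX(r)+J_nF(X_r,u(r))$ almost everywhere. Thus
\[
(\partial_x\varphi(Z_r),\dot Z(r))=(A^*\partial_x\varphi(Z_r),J_nX(r))+(\partial_x\varphi(Z_r),J_nF(X_r,u(r))).
\]
The contractions $J_n$ converge strongly to the identity, so $Z\to X$ uniformly on $[0,s]$. By compactness again, $\partial_t\varphi(Z_r)$, $\partial_x\varphi(Z_r)$ and $A^*\partial_x\varphi(Z_r)$ converge uniformly in $r$. Dominated convergence finishes the proof.
\end{proof}

Zhou's functional, denoted by $\Upsilon^2$ in \cite{Z}, and its spatial derivative are
\[
\Upsilon(\gamma_t)=\|\gamma_t\|_0^2+\frac{|\gamma_t(t)|^4}{\|\gamma_t\|_0^2},\qquad
\partial_x\Upsilon(\gamma_t)=\frac{4|\gamma_t(t)|^2}{\|\gamma_t\|_0^2}\,\gamma_t(t),
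\]
both being $0$ on zero paths. For $t\le s$ put $\bU(\eta_s,\gamma_t)=\Upsilon(\eta_s-\gamma_{t,s,A})+(s-t)^2$. From these formulas and contractivity,
\begin{equation}\label{Ups}
\Upsilon(\gamma_t)\ge\|\gamma_t\|_0^2,\qquad|\partial_x\Upsilon(\gamma_t)|\le4\|\gamma_t\|_0,\qquad
\Upsilon(\gamma_{t,s,A})\le\Upsilon(\gamma_t),\qquad\bU\ge\tfrac12d_\infty^2 .
\end{equation}
The next lemma says that, to first order, $\Upsilon$ sees only the endpoint of a perturbation made after time $t$.

\begin{lemma}\label{expand}
The functional $\Upsilon$ is continuous on $\Lambda$. Fix $z\in\Lambda_t$, and let $y,y'\in\Lambda_s$, $s\ge t$, agree on $[0,t]$. Then
\[
\big|\Upsilon(y')-\Upsilon(y)-(\partial_x\Upsilon(z),y'(s)-y(s))\big|\le\omega\,\|y'-y\|_0,
\]
where $\omega\le10\max(\|z\|_0,\|y\|_0,\|y'\|_0)$, and $\omega\to0$ as $y,y'\to z$ in $\Lambda^t$.
\end{lemma}

\begin{proof}
We have $\Upsilon(y)=f(\|y\|_0,y(s))$, where $f(a,x)=a^2+|x|^4/a^2$ on the convex cone $\{|x|\le a\}\subset\mathbb R\times H$. On this cone,
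\[
0\le f\le2a^2,\qquad 0\le f_a=2a-2|x|^4/a^3\le2a,\qquad|f_x|=4|x|^3/a^2\le4a .
\]
So $f$, $f_a$ and $f_x$, set equal to $0$ at the vertex, are continuous there. By the mean value theorem,
\[
\Upsilon(y')-\Upsilon(y)=f_a(\xi)\,(\|y'\|_0-\|y\|_0)+(f_x(\xi),y'(s)-y(s))
\]
for some $\xi$ between $(\|y\|_0,y(s))$ and $(\|y'\|_0,y'(s))$. This gives the bound on $\omega$.

As $y,y'\to z$, we have $\xi\to(\|z\|_0,z(t))$, and so $f_x(\xi)\to\partial_x\Upsilon(z)$. If $|z(t)|=\|z\|_0$, then $f_a(\xi)\to0$. If $|z(t)|<\|z\|_0$, then every path in $\Lambda^t$ close to $z$ attains its norm on $[0,t]$, so that $\|y'\|_0=\|y\|_0$. Either way $\omega\to0$.
\end{proof}

The last lemma is the Borwein-Preiss principle \cite{BP} in the gauge form of Li and Shi \cite{LiShi}. Allowing the gauge to be infinite will give us the ordering of times arranged in \cite{Z,Z2}.

\begin{lemma}\label{BP}
Let $(E,d)$ be a nonempty complete metric space, and let $\Psi:E\to\mathbb R$ be upper semicontinuous and bounded above. Let $\rho:E\times E\to[0,\infty]$ vanish on the diagonal and be lower semicontinuous in its first variable. Suppose that $d(x,y)\to0$ uniformly as $\rho(x,y)\to0$. Then for each $\delta>0$ there are $\hat x,x_0,x_1,\ldots\in E$ such that
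\[
\rho(\hat x,x_i)\le1\ \text{ for all } i,\qquad\Psi(\hat x)\ge\sup\Psi-\delta,\qquad
\hat x\text{ maximizes }\Psi-\delta\sum_{i\ge0}2^{-i}\rho(\cdot,x_i).
\]
\end{lemma}

\begin{proof}
Write $\Psi_n=\Psi-\delta\sum_{i<n}2^{-i}\rho(\cdot,x_i)$ for $0\le n\le\infty$. Choose the $x_n$ successively so that $m_n:=\Psi_n(x_n)\ge\sup\Psi_n-\delta4^{-n}$ and $(m_n)$ is nondecreasing. This is possible because $\Psi_n(x_{n-1})=m_{n-1}$. For $j>n$,
\[
m_n\le m_j\le\Psi_{n+1}(x_j)\le m_n+\delta4^{-n}-\delta2^{-n}\rho(x_j,x_n),
\]
so $\rho(x_j,x_n)\le2^{-n}$. Hence $x_j$ converges to some $\hat x$, and $\rho(\hat x,x_n)\le1$. By semicontinuity, $\Psi_n(\hat x)\ge\limsup_j\Psi_n(x_j)\ge\lim_jm_j$ for every finite $n$. Therefore $\Psi(\hat x)\ge\Psi_\infty(\hat x)\ge\lim_jm_j$. This limit is at least $\sup\Psi_\infty$, and at least $m_0\ge\sup\Psi-\delta$.
\end{proof}

\section{Viscosity solutions of the PHJB equation: Existence}

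We use the test functionals of \cite{Z}. The class $\mathcal G_t$ consists of the functionals
\[
g(\gamma_s)=h(s,\Upsilon(\gamma_s))+\sum_{i\ge0}\delta_i\bU(\gamma_s,\gamma^i_{t_i}),\qquad\gamma_s\in\Lambda^t .
\]
Here $h\in C^1([0,T]\times\mathbb R)$ is nondecreasing in its second variable, the weights $\delta_i>0$ are summable, $t_i\le t$, and the paths $\gamma^i_{t_i}\in\Lambda$ are uniformly bounded. For $g$ so represented, one sets
\begin{align*}
\partial_tg(\gamma_s)&=\partial_1h(s,\Upsilon(\gamma_s))+2\sum_i\delta_i(s-t_i),\\
\partial_xg(\gamma_s)&=\partial_2h(s,\Upsilon(\gamma_s))\,\partial_x\Upsilon(\gamma_s)+\sum_i\delta_i\,\partial_x\Upsilon(\gamma_s-\gamma^i_{t_i,s,A}).
\end{align*}

\begin{definition}\label{visc}
A functional $w:\Lambda\to\mathbb R$ is a \emph{viscosity subsolution} (case $\sigma=1$) or \emph{supersolution} (case $\sigma=-1$) of \eqref{hjb} if the following conditions hold.
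\begin{itemize}
\item[(i)] $\sigma w$ is upper semicontinuous, and $\sigma w\le\sigma\phi$ on $\Lambda_T$.
\item[(ii)] If $t<T$, $\varphi\in\Phi$, $g\in\mathcal G_t$, and $\sigma w-\varphi-g$ attains its maximum over $\Lambda^t$, equal to $0$, at $\gamma_t\in\Lambda_t$, then
\begin{equation}\label{ineq}
\partial_t\varphi(\gamma_t)+\partial_tg(\gamma_t)+(A^*\partial_x\varphi(\gamma_t),\gamma_t(t))
+\bH^\sigma\big(\gamma_t,\partial_x\varphi(\gamma_t)+\partial_xg(\gamma_t)\big)\ge0 .
\end{equation}
\end{itemize}
A \emph{viscosity solution} has both properties.
\end{definition}

For continuous $w$ this is exactly the definition in \cite{Z}, with the supersolution inequality multiplied by $-1$.

\begin{theorem}\label{exist}
Under Hypothesis \ref{hyp}, $V$ is a viscosity solution of \eqref{hjb}.
\end{theorem}

\begin{proof}
We know that $V$ is continuous and equals $\phi$ on $\Lambda_T$. Let $\sigma,\varphi,g,\gamma_t$ be as in (ii) with $w=V$, and write the left side of \eqref{ineq} as $c+\bH^\sigma(\gamma_t,p)$. Lemma \ref{dpp}, applied to $-\sigma$ and $-p$, gives paths $Y^s=\gamma_{t,s,A}+k^s$ for which the first inequality below holds. The second follows from maximality:
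\begin{equation}\label{ex1}
(p,k^s(s))-(s-t)\bH^\sigma(\gamma_t,p)+o(s-t)\le\sigma V(Y^s)-\sigma V(\gamma_t)\le(\varphi+g)(Y^s)-(\varphi+g)(\gamma_t).
\end{equation}
By Lemma \ref{chain}, \eqref{traj} and \eqref{freeze},
\[
\varphi(Y^s)-\varphi(\gamma_t)=\big[\partial_t\varphi(\gamma_t)+(A^*\partial_x\varphi(\gamma_t),\gamma_t(t))\big](s-t)+(\partial_x\varphi(\gamma_t),k^s(s))+o(s-t).
\]
The path $k^s$ vanishes on $[0,t]$, and $\|k^s\|_0=O(s-t)$. So Lemma \ref{expand} and \eqref{Ups} give, for each $z\in\Lambda_t$,
\[
\Upsilon(z_{t,s,A}+k^s)\le\Upsilon(z)+(\partial_x\Upsilon(z),k^s(s))+o(s-t).
\]
Use this for $z=\gamma_t$, together with the monotonicity of $h$, and for each $z=\gamma_t-\gamma^i_{t_i,t,A}$. The remainders are $O(s-t)$ uniformly in $i$, so dominated convergence applies to the series. We obtain
\[
g(Y^s)-g(\gamma_t)\le\partial_tg(\gamma_t)(s-t)+(\partial_xg(\gamma_t),k^s(s))+o(s-t).
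\]
Thus the right side of \eqref{ex1} is at most $c(s-t)+(p,k^s(s))+o(s-t)$. It follows that $c+\bH^\sigma(\gamma_t,p)\ge0$.
\end{proof}

\section{Viscosity solutions of the PHJB equation: Uniqueness}

\begin{theorem}\label{comp}
Assume Hypothesis \ref{hyp}. Let $W_1$ be a viscosity subsolution and $W_2$ a viscosity supersolution of \eqref{hjb}. Suppose that, for some $N>0$,
\[
W_1(\gamma_t)\le N(1+\|\gamma_t\|_0),\qquad W_2(\gamma_t)\ge-N(1+\|\gamma_t\|_0),\qquad\gamma_t\in\Lambda .
\]
Then $W_1\le V\le W_2$ on $\Lambda$.
\end{theorem}

Together with Theorem \ref{exist} and the growth bound on $V$, this immediately gives the characterization of the value functional.

\begin{theorem}\label{unique}
Under Hypothesis \ref{hyp}, $V$ is the unique viscosity solution $w$ of \eqref{hjb} for which $|w(\gamma_t)|/(1+\|\gamma_t\|_0)$ is bounded.
\end{theorem}

By \eqref{Vlip} and \eqref{metric}, we also have $|V(\gamma_{t,s,A})-V(\eta_t)|\le C(1+\|\eta_t\|_0)(s-t)+C\|\gamma_t-\eta_t\|_0$. So $V$ belongs to the smaller uniqueness class considered in \cite{Z}.

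\begin{proof}[Proof of Theorem \ref{comp}]
Let $(\sigma,W)$ be either $(1,W_1)$ or $(-1,-W_2)$. We have to show that $W\le\sigma V$.

\medskip
\emph{Step 1. The auxiliary functional and its maximum.}
Fix $R\ge1$ and $\beta>0$, and let
\[
E=\big\{(\gamma_s,\eta_s):\ s\in[0,T],\ \gamma_s,\eta_s\in\Lambda_s,\ 1+\|\eta_s\|_0\le Re^{Ls}\big\}.
\]
This is a closed subset of $\Lambda\times\Lambda$. By \eqref{traj}, if $\eta_t$ satisfies the constraint in $E$, then so does every $X_s^{\eta_t,u}$, and
\begin{equation}\label{CR}
d_\infty(\eta_t,X_s^{\eta_t,u})\le C_R(s-t),
\end{equation}
where $C_R$ depends only on $R$, $L$ and $T$. Put $b(s)=\beta e^{(4L+1)(T-s)}$, and define on $E$
\[
\Psi(\gamma_s,\eta_s)=W(\gamma_s)-\sigma V(\eta_s)-b(s)\Upsilon(\gamma_s-\eta_s)-\frac{2L^2}{\beta}(T-s).
\]
This functional is upper semicontinuous. It is bounded above, because $\eta_s$ is bounded and the quadratic penalty dominates the linear bound on $W$. Fix $\delta$ with
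\begin{equation}\label{delta}
0<\delta\le\tfrac18,\qquad(10C_R+5)\delta<L^2/\beta .
\end{equation}
Apply Lemma \ref{BP} with
\[
\rho\big((\gamma_s,\eta_s),(\gamma'_r,\eta'_r)\big)=
\begin{cases}\bU(\gamma_s,\gamma'_r)+d_\infty(\eta_s,\eta'_r),&s\ge r,\\ \infty,&s<r.\end{cases}
\]
We obtain $(\hat\gamma_t,\hat\eta_t)\in E$ with $\Psi(\hat\gamma_t,\hat\eta_t)\ge\sup\Psi-\delta$. Among the pairs in $E$ with $s\ge t$, it maximizes $\Psi(\gamma_s,\eta_s)-g_1(\gamma_s)-g_2(\eta_s)$, where
\[
g_1=\delta\sum_{i\ge0}2^{-i}\,\bU(\cdot,\gamma^i_{t_i}),\qquad g_2=\delta\sum_{i\ge0}2^{-i}d_\infty(\cdot,\eta^i_{t_i}).
\]
The bound $\rho\le1$ in the lemma says that $t_i\le t$ and $\bU(\hat\gamma_t,\gamma^i_{t_i})+d_\infty(\hat\eta_t,\eta^i_{t_i})\le1$. In particular, $\|\gamma^i_{t_i}\|_0\le\|\hat\gamma_t\|_0+1$. With \eqref{Ups}, this shows that
\begin{equation}\label{small}
g_1\in\mathcal G_t,\qquad\partial_tg_1(\hat\gamma_t)\le4\delta,\qquad|\partial_xg_1(\hat\gamma_t)|\le8\delta,\qquad g_2\text{ is $2\delta$-Lipschitz}.
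\end{equation}
Write $z=\hat\gamma_t-\hat\eta_t$. In Steps 2 and 3 we suppose that $t<T$ and reach a contradiction.

\medskip
\emph{Step 2. A test functional for $W$.}
Set
\[
g=g_1+b(t)\bU(\cdot,\hat\eta_t)\in\mathcal G_t,\qquad
p=\partial_xg(\hat\gamma_t)=\partial_xg_1(\hat\gamma_t)+b(t)\partial_x\Upsilon(z).
\]
Lemma \ref{dpp}, applied at $\hat\eta_t$ with these $p$ and $\sigma$, provides paths $Y^s=\hat\eta_{t,s,A}+k^s$. By \eqref{CR}, $\|k^s\|_0\le C_R(s-t)$. For \emph{every} $\gamma_s\in\Lambda^t$ the pair $(\gamma_s,Y^s)$ lies in $E$. Maximality and the Lipschitz bound on $g_2$ therefore give
\begin{align*}
(W-g)(\gamma_s)-(W-g)(\hat\gamma_t)\le{}&\big[\sigma V(Y^s)-\sigma V(\hat\eta_t)\big]\\
&+\big[b(s)\Upsilon(y-k^s)-b(t)\Upsilon(y)\big]+\Big(2C_R\delta-\frac{2L^2}{\beta}\Big)(s-t),
\end{align*}
where $y=\gamma_s-\hat\eta_{t,s,A}$. The right side vanishes when $s=t$.

Let $\gamma_s\to\hat\gamma_t$ in $\Lambda^t$; below, $o(1)$ refers to this limit. By Lemma \ref{dpp}, the first bracket is at most
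\[
(p,k^s(s))-(s-t)\bH^\sigma(\hat\eta_t,p)+o(1)(s-t).
\]
The paths $y$ and $y-k^s$ agree on $[0,t]$, and both tend to $z$. By Lemma \ref{expand}, the second bracket equals
\[
-\big(b(t)\partial_x\Upsilon(z),k^s(s)\big)+(s-t)b'(t)\Upsilon(z)+o(1)(s-t).
\]
The two terms containing $k^s(s)$ add up to $(\partial_xg_1(\hat\gamma_t),k^s(s))\le8C_R\delta(s-t)$. Hence, for all $\gamma_s$ in a neighborhood of $\hat\gamma_t$ in $\Lambda^t$,
\begin{equation}\label{touch}
(W-g)(\gamma_s)\le(W-g)(\hat\gamma_t)+c(s-t)=:\varphi(\gamma_s),
\end{equation}
where
\[
c=-\bH^\sigma(\hat\eta_t,p)-(4L+1)b(t)\Upsilon(z)-\frac{2L^2}{\beta}+(10C_R+1)\delta .
\]
The functional $\varphi$ is an affine function of time alone, so $\varphi\in\Phi$.

Since $g\ge0$, the functional $W-\varphi-g$ is bounded above on $\Lambda^t$ by a multiple of $1+d_\infty(\cdot,\hat\gamma_t)$. Recall that $\bU\ge d_\infty^2/2$. By \eqref{touch}, for large $M$ the functional $W-\varphi-g-M\bU(\cdot,\hat\gamma_t)$ attains its maximum over all of $\Lambda^t$, equal to $0$, at $\hat\gamma_t$. Moreover, $g+M\bU(\cdot,\hat\gamma_t)$ belongs to $\mathcal G_t$ and has the same derivatives as $g$ at $\hat\gamma_t$.

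\medskip
\emph{Step 3. The maximum occurs at time $T$.}
By \eqref{ineq} and \eqref{small},
\[
c+4\delta+\bH^\sigma(\hat\gamma_t,p)\ge0 .
\]
Insert the value of $c$, and use \eqref{Hlip}, \eqref{Ups} and $|p|\le1+4b(t)\|z\|_0$. This gives
\begin{align*}
\frac{2L^2}{\beta}-(10C_R+5)\delta&\le L(1+|p|)\|z\|_0-(4L+1)b(t)\|z\|_0^2\\
&\le2L\|z\|_0-\beta\|z\|_0^2\le\frac{L^2}{\beta},
\end{align*}
which contradicts \eqref{delta}. So $t=T$.

\medskip
\emph{Step 4. Conclusion.}
The terminal condition now yields
\[
\sup\Psi-\delta\le\sigma\phi(\hat\gamma_T)-\sigma\phi(\hat\eta_T)-\beta\Upsilon(z)\le L\|z\|_0-\beta\|z\|_0^2\le\frac{L^2}{4\beta}.
\]
If $1+\|\gamma_s\|_0\le R$, we may evaluate $\Psi$ at $(\gamma_s,\gamma_s)$. Since $\delta<L^2/\beta$, we get
\[
W(\gamma_s)-\sigma V(\gamma_s)\le\frac{2(T+1)L^2}{\beta}.
\]
As $\beta$ and $R$ are arbitrary, $W\le\sigma V$.
\end{proof}

\begin{remark}\label{sup}
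The July 2020 text of \cite{Z} displays $\bH$ with a supremum, although the cost is minimized and the existence proof there uses the infimum. The infimum is needed for $V$ to solve the equation: if $F=0$, $\phi=0$ and $q(\gamma_t,u)=u\in[0,1]$, then $V=0$, while the supremum equals $1$. Nevertheless, comparison holds under both conventions. The substitution $(w,q,\phi)\mapsto(-w,-q,-\phi)$ turns subsolutions and supersolutions of the equation with a supremum into supersolutions and subsolutions of the equation with an infimum. Theorems \ref{exist}, \ref{comp} and \ref{unique} therefore hold for the supremum as well, with $V$ replaced by $\sup_uJ(\cdot,u)$.
\end{remark}

\section{Appendix}

We verify the topological facts used above.

\begin{lemma}\label{complete}
The space $(\Lambda,d_\infty)$ is complete. The quantities $t$, $\|\gamma_t\|_0$ and $\gamma_t(t)$ depend continuously on $\gamma_t\in\Lambda$, and subtraction of paths with a common final time is continuous. For $X\in\Lambda_T$, the map $t\mapsto X_t$ is continuous.
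\end{lemma}

\begin{proof}
For $X\in\Lambda_T$ let $P_tX\in\Lambda_T$ be the path $r\mapsto e^{(r-t)^+A}X(r\wedge t)$. This expression is uniformly continuous in $(t,r)\in[0,T]^2$. Hence $t\mapsto P_tX$ is continuous, which proves the last assertion. Each $P_t$ is a linear contraction, so $(t,X)\mapsto P_tX$ is jointly continuous.

The map $\gamma_t\mapsto(t,\gamma_{t,T,A})$ is thus an isometry of $\Lambda$ onto the closed subset $\{(t,X):P_tX=X\}$ of the complete space $[0,T]\times\Lambda_T$. Under this isometry, $\|\gamma_t\|_0=\|X\|_0$, $\gamma_t(t)=X(t)$, and differences correspond to differences. The remaining assertions follow.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BGK} E. Bayraktar, M. Gomoyunov and C. Keller, Viscosity and minimax solutions for path-dependent Hamilton-Jacobi equations in infinite dimensions and related differential games, arXiv:2509.16015 (2025).

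\bibitem{BK} E. Bayraktar and C. Keller, Path-dependent Hamilton-Jacobi equations in infinite dimensions, \emph{J. Funct. Anal.} 275 (2018), 2096--2161.

\bibitem{BP} J. M. Borwein and D. Preiss, A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions, \emph{Trans. Amer. Math. Soc.} 303 (1987), 517--527.

\bibitem{CGRR} A. Cosso, F. Gozzi, M. Rosestolato and F. Russo, Path-dependent Hamilton-Jacobi-Bellman equation: Uniqueness of Crandall-Lions viscosity solutions, arXiv:2107.05959 (2021).

\bibitem{CL} M. G. Crandall and P.-L. Lions, Viscosity solutions of Hamilton-Jacobi equations in infinite dimensions. IV. Hamiltonians with unbounded linear terms, \emph{J. Funct. Anal.} 90 (1990), 237--283.

\bibitem{D} B. Dupire, Functional It\^o calculus, \emph{Quant. Finance} 19 (2019), 721--729.

\bibitem{G} M. I. Gomoyunov, Path-dependent Hamilton-Jacobi equations: Uniqueness results for viscosity solutions defined via families of compact sets, arXiv:2604.25305 (2026).

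\bibitem{GLP} M. I. Gomoyunov, N. Yu. Lukoyanov and A. R. Plaksin, Path-dependent Hamilton-Jacobi equations: The minimax solutions revised, \emph{Appl. Math. Optim.} 84 (2021); arXiv:2010.06190.

\bibitem{GP} M. I. Gomoyunov and A. R. Plaksin, Equivalence of minimax and viscosity solutions of path-dependent Hamilton-Jacobi equations, \emph{J. Funct. Anal.} 285 (2023); arXiv:2204.09275.

\bibitem{LY} X. Li and J. Yong, \emph{Optimal Control Theory for Infinite Dimensional Systems}, Birkh\"auser, Boston, 1995.

\bibitem{LiShi} Y. Li and S. Shi, A generalization of Ekeland's $\epsilon$-variational principle and its Borwein-Preiss smooth variant, \emph{J. Math. Anal. Appl.} 246 (2000), 308--319.

\bibitem{LS} P.-L. Lions and P. E. Souganidis, Differential games, optimal control and directional derivatives of viscosity solutions of Bellman's and Isaacs' equations, \emph{SIAM J. Control Optim.} 23 (1985), 566--583.

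\bibitem{S} A. I. Subbotin, \emph{Generalized Solutions of First Order PDEs: The Dynamical Optimization Perspective}, Birkh\"auser, Boston, 1995.

\bibitem{TZ} S. Tang and J. Zhou, Optimal control of unbounded stochastic evolution systems in Hilbert spaces, arXiv:2602.07793 (2026).

\bibitem{Z1} J. Zhou, Viscosity solutions to first order path-dependent HJB equations, arXiv:2004.02095 (2020).

\bibitem{Z} J. Zhou, Viscosity solutions to first order path-dependent Hamilton-Jacobi-Bellman equations in Hilbert space, arXiv:2007.04079 (2020).

\bibitem{Z2} J. Zhou, Viscosity solutions to second order path-dependent Hamilton-Jacobi-Bellman equations and applications, \emph{Ann. Appl. Probab.} 33 (2023), 5564--5612.

\bibitem{Z3} J. Zhou, Viscosity solutions to second order path-dependent Hamilton-Jacobi-Bellman equations in Hilbert spaces, arXiv:2009.05367 (2020).

\end{thebibliography}

\end{document}
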